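\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\FB}{\mathtt{FB}}
\newcommand{\zero}{\hat{0}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\BM}{\mathrm{H}^{BM}}
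\newcommand{\rH}{\widetilde{\mathrm{H}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\title[Orbit configuration spaces and graphs]{A graph approach to the product decomposition for orbit configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bibby and Gadish showed that the Borel--Moore homology of orbit configuration spaces is approximated by an infinite product of twisted commutative algebras. We give a short proof of their theorem, for all almost free actions. Inclusion--exclusion resolves the configuration space by a complex indexed by graphs, and the product comes from splitting a graph into connected components. The collapse of the spectral sequence for $i$-acyclic spaces follows by removing leaves from forests. The only outside input is the formalism of compactly supported cohomology.
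\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act on a space $X$, freely away from finitely many points, and let $T\subseteq X$ be a finite invariant subset. For a finite set $I$, the \emph{orbit configuration space}
\[
\Conf^I_G(X,T):=\{x\in X^I \mid x_i\neq gx_j \text{ and } x_i\neq t \text{ for all } i\neq j,\ g\in G,\ t\in T\}
\]
carries an action of the wreath product $\sym_I[G]=G^I\rtimes\sym_I$. Cross product followed by restriction makes the Borel--Moore homology of these spaces into a $G$-twisted commutative algebra, or GTCA (see \S\ref{sec:tca}).

A calculation with generating functions suggests how to study this algebra. Suppose that the action is free and $T=\emptyset$, and regard each equation $x_i=gx_j$ as an edge joining $i$ to $j$. Inclusion--exclusion writes the Euler characteristic of the configuration space as a signed sum over graphs. A connected graph with a solution cuts out one of $|G|^{n-1}$ twisted diagonals in $X^n$, and the signed count of the graphs giving each diagonal is $(-1)^{n-1}(n-1)!$. Every graph is the union of its components, so the exponential formula gives
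\[
\sum_{n\geq0}\chi_c(\Conf^n_G(X,\emptyset))\frac{t^n}{n!}=\prod_{n\geq1}\exp\Big(\chi_c(X)(-|G|)^{n-1}\frac{t^n}{n}\Big).
\]
We show that the same calculation, done with sheaves, proves the main theorem of Bibby and Gadish \cite{BG2} in its general form \cite[Theorem 3.7.2]{BG2}. Below, $S$ is the union of $T$ with the set of points having nontrivial stabilizer, $\Pi_n$ is the partition lattice, and $\D^T_\bullet(G_s,s)$ is the Dowling lattice recalled in \S\ref{sec:dowling}. A bar removes the top and bottom of a lattice.

\begin{introthm}[\textbf{Product decomposition}]\label{thm:product}
Under the conventions of \S\ref{sec:conventions}, the collision filtration yields a spectral sequence of GTCAs converging to $\BM_*(\Conf^\bullet_G(X,T))$, with
\begin{equation}\label{eq:product}
E^1\cong\bigotimes_{n\geq1}\Ind^{\FB_G}_{G\times\sym_n}\Big(\BM_*(X)\boxtimes\rH_{n-3}(\ol\Pi_n)\Big)\otimes\bigotimes_{[s]\in S/G}\Ind^{\FB_G}_{\FB_{G_s}}\rH_{|\bullet|-2}\Big(\ol{\D^T_\bullet(G_s,s)}\Big).
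\end{equation}
The generators of the two kinds of factors have bidegrees $(n-1,*)$ and $(|\bullet|,0)$. The spectral sequence and the isomorphism are natural for proper equivariant maps of pairs $(X,T)$.
\end{introthm}

A space is \emph{$i$-acyclic} if the map $\Ho^*_c(X)\to\Ho^*(X)$ vanishes. Examples are the open subsets of $\RR^d$ with $d\geq1$, and all products $X'\times\RR$. The last clause of the theorem of \cite{BG2} concerns these spaces.

\begin{introthm}[\textbf{Collapse}]\label{thm:collapse}
If $X$ is $i$-acyclic then all differentials vanish, so that \eqref{eq:product} is the associated graded GTCA of $\BM_*(\Conf^\bullet_G(X,T))$. It is isomorphic to the homology GTCA itself in each of the following cases:
\begin{enumerate}
\item $S=\emptyset$ and the coefficient ring contains $\QQ$;
\item $X\cong\RR^d$ with $d\geq2$, for any action, punctures $T$ and coefficients.
\end{enumerate}
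\end{introthm}

The associated graded is also the form in which \cite[\S4.3]{BG2} uses the collapse. It cannot be dropped for all coefficients; see Example \ref{ex:extension}.

\subsection{Relation to previous work}
The proof in \cite{BG2} starts from Petersen's spectral sequence of a stratified space \cite{P1}, and from the description of the poset of strata and its intervals in \cite{BG1}. It factors in turn the poset, its order relation, its Whitney homology and an incidence variety. Along the way it quotes Folkman's theorem and the formula for the homology of a product of posets. The collapse is quoted from \cite{Ar,P2}, which treat configurations without a group action. The argument here is simpler in three respects.
\begin{itemize}
\item No stratification is needed. Our resolution is a tensor product of two-term complexes, so exactness and multiplicativity are immediate.
\item There is one factorization, and it holds on the level of bases: a graph is the union of its pieces. Posets serve only to name the factors, through a single lemma that is proved in full.
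\item The collapse is an induction on the edges of a forest. It needs no multiplicative model for cochains, and it covers punctures and non-free actions.
\end{itemize}

Most of the ingredients are classical. For trivial $G$ the graph complex is that of Bendersky and Gitler \cite{BeG}; see also \cite{BS}, and \cite{Zk} for Mayer--Vietoris models of general arrangements. Its relation to complexes of connected graphs appears in \cite{Va,BM}. Balance and rank of group-labeled graphs are Zaslavsky's notions \cite{Za}. Lemma \ref{lem:folkman} is Folkman's argument \cite{Fo}, run with a chain map used by Orlik--Solomon \cite{OS} and Yuzvinsky \cite{Yu}. Lemma \ref{lem:arabia} is Arabia's observation \cite{Ar}. For trivial $G$, other routes to the product go through Getzler's resolution \cite{Ge} or twisted Lie algebras \cite{P2,Ho}. What we add is the use of graphs to obtain all the factors of \eqref{eq:product} at once, and the proof of collapse by forests.

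\subsection{Conventions}\label{sec:conventions}
A \emph{space} is a locally compact Hausdorff space, or a separated scheme of finite type over an algebraically closed field. For schemes we use closed points, the \'etale topology and its usual coefficients. As in \cite{BG2}, coefficients lie in a Noetherian ring $\K$ over which $\BM_*(X)$ is projective and the cross products $\BM_*(X)^{\otimes m}\to\BM_*(X^m)$ are isomorphisms. For sheaf coefficients see Remark \ref{rmk:sheaves}. As in \cite{P2}, we understand $i$-acyclicity over a ring to include projectivity of $\Ho^*_c(X)$. This is automatic over a field, and also whenever the complex $\RG_c(X)$ is perfect.

For a bounded complex of sheaves $K$ on a space $Y$, put
\[
\HH_m(K):=\Ho^{-m}\,\mathrm{RHom}_\K(\RG_c(Y,K),\K).
\]
If $\K_Z$ is the constant sheaf on a locally closed subset $Z$, extended by zero, then $\HH_*(\K_Z)=\BM_*(Z)$. We use two standard facts; see \cite{Iv} and \cite[Exp.~XVII]{SGA} for the underlying formalism.
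\begin{itemize}
\item A finite decreasing filtration of $K$ gives a spectral sequence $E^1_{p,q}=\HH_{p+q}(\gr^pK)\Rightarrow\HH_{p+q}(K)$. It is compatible with filtered maps and proper pushforward.
\item The K\"unneth isomorphism for $\RG_c$ gives associative, graded-commutative cross products. They pair the spectral sequences of $K$ and $K'$ into that of $K\boxtimes K'$. (All our sheaves have flat stalks.)
\end{itemize}

\subsection{Outline of this paper}
\S\ref{sec:tca} recalls the operations that appear in \eqref{eq:product}. Theorem \ref{thm:product} is proved in \S\ref{sec:graphs} and Theorem \ref{thm:collapse} in \S\ref{sec:collapse}. We end by deducing the finite generation theorem of \cite{BG2}.

\section{$G$-twisted commutative algebras}\label{sec:tca}

\subsection{Definitions}
Let $\FB_G$ be the groupoid of finite sets in which a morphism is a bijection together with an element of $G$ at each point. The automorphism group of $I$ is $\sym_I[G]$. A \emph{GTCA} is a functor $A$ from $\FB_G$ to graded or bigraded modules, with $A[\emptyset]=\K$ and natural products $A[I]\otimes A[J]\to A[I\sqcup J]$. The products are unital, associative, and commutative with the sign given by total degree.

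A \emph{relative coloring} of a set $B$ is a function $b\colon B\to G$, taken up to $b\sim bg$ for $g\in G$. The group $\sym_B[G]$ permutes the relative colorings transitively, and the constant one has stabilizer $G\times\sym_B$.

\subsection{Induction and products}\label{sec:operations}
Each operation in \eqref{eq:product} has an explicit value on $I$ and a universal property \cite[\S2]{BG2}.
\begin{itemize}
\item Let $V$ be a representation of $G\times\sym_n$. Then $\Ind^{\FB_G}_{G\times\sym_n}(V)[I]$ is a direct sum over the partitions of $I$ into relatively colored blocks of size $n$. Each summand is the tensor product of one translate of $V$ for each block. A map from this GTCA to a GTCA $E$ is an equivariant map $V\to E[n]$.
\item Let $A$ be a $G_s$TCA. Then $\Ind^{\FB_G}_{\FB_{G_s}}(A)[I]$ is a direct sum of translates of $A[I]$, one for each function $I\to Gs$. A map from this GTCA to $E$ is a map of $G_s$TCAs $A\to E$.
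\item The product is $(A\otimes B)[I]=\bigoplus_{I=J\sqcup J'}A[J]\otimes B[J']$. A map from it to $E$ is a pair of maps $A\to E$ and $B\to E$.
\end{itemize}

\section{Graphs and orbit configuration spaces}\label{sec:graphs}

\subsection{Graphs of equations}

\begin{definition}[\textbf{Graphs}]
An \emph{edge} on $I$ is a formal equation of one of two kinds:
\begin{itemize}
\item a \emph{link} $x_i=gx_j$ with $i\neq j$ and $g\in G$, identified with $x_j=g^{-1}x_i$;
\item a \emph{pin} $x_i=t$ with $t\in T$.
\end{itemize}
A \emph{graph} $\Gamma$ is a set of edges. Its vertex set is all of $I$, and its components are determined by its links. Let $Z_\Gamma\subseteq X^I$ be the closed set where all equations of $\Gamma$ hold, and $U_\Gamma$ the open set where none holds.
\end{definition}

On a component of $\Gamma$, the links of a spanning tree have the general solution $x_i=b(i)y$ with $y\in X$, for a relative coloring $b$. Call the component \emph{balanced} if it has no pin and all its links read $x_i=b(i)b(j)^{-1}x_j$. Its solutions then form a copy of $X$. In an unbalanced component, some further edge forces $y\in T$, or $y=gy$ with $g\neq1$. So there are finitely many solutions, each with all its coordinates in one orbit of $S$. Define
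\[
\rk\Gamma:=|I|-\#\{\text{balanced components of }\Gamma\}.
\]
Adding an edge raises the rank by $0$ or $1$. In particular $|\Gamma|\geq\rk\Gamma$.

Let $\Lambda(\Gamma)$ be the exterior algebra over $\ZZ$ on the edges of $\Gamma$, with the derivation $\partial e=1$. Up to sign, its monomials are the subgraphs of $\Gamma$. It is acyclic unless $\Gamma=\emptyset$.

\subsection{Dowling posets}\label{sec:dowling}
The solution sets $Z_\Gamma$ are described by the following data.

\begin{definition}[\textbf{Types}]
A \emph{type} $\beta$ on $I$ consists of a subset $I_0\subseteq I$, a labeling $z\colon I_0\to S$, and a partition of $I\setminus I_0$ into relatively colored blocks. We require that $|z^{-1}(Gs)|=1$ only if $s\in T$. Put $\rk\beta=|I|-\#\{\text{blocks}\}$.

Let $\Gamma_\beta$ consist of the links $x_i=b(i)b(j)^{-1}x_j$ inside the blocks, and the edges on $I_0$ that are satisfied by $z$. Let $X^\beta\subseteq X^I$ be the set of solutions of $\Gamma_\beta$ that equal $z$ on $I_0$. It is a product of one copy of $X$ for each block.
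\end{definition}

Write $\alpha\leq\beta$ if $\Gamma_\alpha\subseteq\Gamma_\beta$ and the labeling of $\beta$ extends that of $\alpha$. This means that $\beta$ arises from $\alpha$ by merging blocks and moving blocks into $I_0$, so the types form the Dowling poset $\D^T_I(G,S)$ of \cite{BG1,BG2}. Rank is strictly increasing. The minimum $\zero$ is the only type with $\Gamma_\beta=\emptyset$.

\begin{example}[\textbf{Basic types}]\label{ex:basic}
Let $\delta_I$ be the type with a single block, constantly colored. Its stabilizer is $G\times\sym_I$, the interval $[\zero,\delta_I]$ is $\Pi_I$ with $G$ acting trivially, and $X^{\delta_I}=X$.

For $s\in S$, let $s_I$ be the type that labels all of $I$ by $s$. Its stabilizer is $\sym_I[G_s]$, and $X^{s_I}$ is a point. Below $s_I$, each block has a coloring with values in $G_s$, unique up to $G_s$. So $[\zero,s_I]$ is the poset $\D^T_I(G_s,s)$ of types for $G_s$ acting on the point $s$. If $|I|=1$ and $s\notin T$ then $s_I$ is not a type, and the corresponding term of \eqref{eq:product} is zero.
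\end{example}

For $\Gamma\subseteq\Gamma_\beta$, let $\cl\Gamma$ be the type whose blocks are the balanced components of $\Gamma$. The remaining vertices lie in $I_0$ and keep their labels from $\beta$. Then $\rk\cl\Gamma=\rk\Gamma$, and $\cl\Gamma$ is the least $\alpha\leq\beta$ with $\Gamma\subseteq\Gamma_\alpha$. Indeed, such an $\alpha$ must label the vertices of the unbalanced components, and $\Gamma_\alpha$ is closed under composing links.

Say that $\Gamma$ \emph{spans} $\beta$ if $\Gamma\subseteq\Gamma_\beta$ and $\rk\Gamma=\rk\beta$, or equivalently $\cl\Gamma=\beta$. The types spanned by $\Gamma$ correspond to the solutions of its unbalanced components. Hence
\begin{equation}\label{eq:pieces}
Z_\Gamma=\coprod_{\beta\text{ spanned by }\Gamma}X^\beta .
\end{equation}

\subsection{Homology of spanning graphs}
Let $W_\beta$ be the quotient of $\Lambda(\Gamma_\beta)$ by the subgraphs that do not span $\beta$. Let $C_\beta$ be the complex spanned in degree $m$ by the chains $\zero=\alpha_0<\dots<\alpha_m=\beta$, whose differential deletes interior terms. Thus $\Ho_m(C_\beta)=\rH_{m-2}(\ol{[\zero,\beta]})$, with the usual convention for $\beta=\zero$. Disjoint union of graphs gives products $W_\beta\otimes W_{\beta'}\to W_{\beta\sqcup\beta'}$. Shuffling chains gives products $C_\beta\otimes C_{\beta'}\to C_{\beta\sqcup\beta'}$, which define the algebra structure on the Dowling factors of \eqref{eq:product}.

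\begin{lemma}[\textbf{Graphs and chains}]\label{lem:folkman}
There are equivariant, multiplicative quasi-isomorphisms $\varphi\colon W_\beta\to C_\beta$. The homology of these complexes is free abelian and concentrated in degree $\rk\beta$.
\end{lemma}

\begin{proof}
Let $N_\beta$ be the complex of all chains $\zero<\alpha_1<\dots<\alpha_m\leq\beta$, with $m\geq0$. Up to a shift, $\Lambda(\Gamma_\beta)$ and $N_\beta$ are the augmented chain complexes of a simplex and of the poset $(\zero,\beta]$. Barycentric subdivision followed by the monotone map $\Gamma\mapsto\cl\Gamma$ is a chain map between them:
\[
\varphi(e_1\cdots e_m)=\sum_{\sigma\in\sym_m}\sgn(\sigma)\,\big(\zero<\cl{e_{\sigma1}}<\cl{e_{\sigma1},e_{\sigma2}}<\dots<\cl{e_1,\dots,e_m}\big).
\]
Here chains with a repetition count as zero. Filter the source by rank, and the target by the rank of the last term. The associated graded map is a direct sum of maps $\varphi\colon W_\alpha\to C_\alpha$ over $\alpha\leq\beta$. These are equivariant. They are multiplicative because an ordering of the edges of $\Gamma\sqcup\Gamma'$ is a shuffle of an ordering of $\Gamma$ with one of $\Gamma'$.

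For $\beta=\zero$ the map $\varphi$ is the identity of $\ZZ$. Otherwise $\Lambda(\Gamma_\beta)$ and $N_\beta$ are both acyclic, the latter because $(\zero,\beta]$ has a maximum. By induction $W_\alpha\to C_\alpha$ is a quasi-isomorphism for all $\alpha<\beta$, and the five lemma gives the case $\alpha=\beta$.

Finally, $W_\beta$ lives in degrees $\geq\rk\beta$ and $C_\beta$ in degrees $\leq\rk\beta$. So the homology lies in degree $\rk\beta$, where it is a subgroup of the free group of longest chains.
\end{proof}

\subsection{The collision spectral sequence}
For a graph $\Gamma$, define a complex of sheaves on $X^I$ by
\[
K_\Gamma:=\bigotimes_{e\in\Gamma}\big(\K\to\K_{Z_e}\big),\qquad\text{so that}\qquad K^m_\Gamma=\bigoplus_{\Delta\subseteq\Gamma,\ |\Delta|=m}\K_{Z_\Delta}.
\]
Its stalk at $x$ is the $\K$-dual of the exterior algebra on those edges of $\Gamma$ that hold at $x$. Therefore $K_\Gamma$ resolves $\K_{U_\Gamma}$, and $\HH_*(K_\Gamma)=\BM_*(U_\Gamma)$. Let $F^pK_\Gamma$ be the subcomplex of terms with $\rk\Delta\geq p$.

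Write $K_I$ when $\Gamma$ consists of all edges on $I$, so that $U_\Gamma=\Conf^I_G(X,T)$. The quotient $K_I/F^{p+1}$ retains exactly the terms that occur in some $K_{\Gamma_\beta}$ with $\rk\beta\leq p$. Dually, the $p$-th filtration step is the sum of the chains restricted from the partial configuration spaces $\Conf^\beta:=U_{\Gamma_\beta}$ with $\rk\beta\leq p$. This is the \emph{collision filtration} on chains; see also Remark \ref{rmk:petersen}.

\begin{proposition}[\textbf{The first page}]\label{prop:E1}
The filtered complexes $K_I$ give a natural spectral sequence of GTCAs converging to $\BM_*(\Conf^\bullet_G(X,T))$, with
\[
E^1_{p,*}[I]=\bigoplus_{\rk\beta=p}V_\beta,\qquad V_\beta:=\BM_*(X^\beta)\otimes\Ho_p(W_\beta).
\]
The product $V_\beta\otimes V_{\beta'}\to V_{\beta\sqcup\beta'}$ is given by cross product and disjoint union of graphs.
\end{proposition}

\begin{proof}
The group $\sym_I[G]$ permutes the edges and preserves rank. Discarding the graphs with a link between $I$ and $J$ gives equivariant, coassociative and cocommutative maps $K_{I\sqcup J}\to K_I\boxtimes K_J$. They are filtered because rank is additive. They are the identity in degree $0$, so on homology they induce cross product followed by restriction. Thus the spectral sequence is one of GTCAs.

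A proper equivariant map $f\colon(X,T)\to(X',T')$ takes edges that hold at $x$ to edges that hold at $f(x)$, and does not change balanced components. Transposing the maps of exterior algebras gives filtered maps $K'_I\to f_*K_I$ that respect this structure. This is the naturality.

By \eqref{eq:pieces}, $\gr^pK_I$ has one summand $\K_{X^\beta}$ for each type $\beta$ of rank $p$ and each graph spanning it. The differential adds an edge without raising the rank. If the larger graph spans $\beta'$ then so does the smaller one. So by \eqref{eq:pieces}, the restriction from $X^\beta$ to $X^{\beta'}$ is the identity if $\beta=\beta'$ and zero otherwise. Hence
\[
\gr^pK_I=\bigoplus_{\rk\beta=p}\Hom(W_\beta,\K_{X^\beta}).
\]
By Lemma \ref{lem:folkman}, $W_\beta$ is homotopy equivalent to the free abelian group $\Ho_p(W_\beta)$ in degree $p$. Applying $\HH_*$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
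By Example \ref{ex:basic} and Lemma \ref{lem:folkman},
\[
V_{\delta_n}=\BM_*(X)\boxtimes\rH_{n-3}(\ol\Pi_n)\qquad\text{and}\qquad V_{s_\bullet}=\rH_{|\bullet|-2}\Big(\ol{\D^T_\bullet(G_s,s)}\Big),
\]
as a representation of $G\times\sym_n$ and as a $G_s$TCA respectively, in the stated bidegrees. By the universal properties in \S\ref{sec:operations}, their inclusions into $E^1$ define a map of GTCAs from the right side of \eqref{eq:product} to $E^1$.

Cut a type $\beta$ into pieces $\beta_1,\dots,\beta_\ell$: its blocks, and the labeled sets $z^{-1}(Gs)$ for $[s]\in S/G$. Each piece is a translate of a basic type. By \S\ref{sec:operations}, the value of the right side of \eqref{eq:product} on $I$ is therefore $\bigoplus_\beta V_{\beta_1}\otimes\dots\otimes V_{\beta_\ell}$, and our map is the sum of the products
\[
V_{\beta_1}\otimes\dots\otimes V_{\beta_\ell}\longrightarrow V_\beta .
\]
No edge of $\Gamma_\beta$ joins two different pieces. So a graph spanning $\beta$ is the same thing as a graph spanning each piece, that is, $W_\beta=\bigotimes_jW_{\beta_j}$. Also $X^\beta=\prod_jX^{\beta_j}$. By the K\"unneth formula each of these products is an isomorphism.

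A map $f$ of pairs sends $V_{\delta_n}$ to $V_{\delta_n}$ by $f_*$, and $V_{s_\bullet}$ to $V_{f(s)_\bullet}$ by the inclusion of Dowling lattices. Since it is multiplicative, the isomorphism is natural.
\end{proof}

\begin{remark}[\textbf{Comparison of models}]\label{rmk:petersen}
In \cite{BG2} the collision filtration is realized on Petersen's complex, which has a term $\K_{X^{\alpha_m}}$ for each chain $\zero<\alpha_1<\dots<\alpha_m$ and is filtered by $\rk\alpha_m$. The transposes of the maps $\varphi$ give a filtered map from that complex to $K_I$. Its stalk at $x$ is dual to the chain map $\Lambda(\Gamma_\beta)\to N_\beta$, for the largest type $\beta$ with $x\in X^\beta$. By Lemma \ref{lem:folkman} it is a quasi-isomorphism on graded pieces. So the two spectral sequences agree from $E^1$ on, as do the filtrations on homology.
\end{remark}

\begin{remark}[\textbf{Sheaf coefficients}]\label{rmk:sheaves}
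Given a flat equivariant sheaf $\mathscr F$ on $X$, use the coefficients $\mathscr F^{\boxtimes I}$ on $X^I$ and replace $K_I$ by $K_I\otimes\mathscr F^{\boxtimes I}$. If the K\"unneth formula holds for these coefficients, the proof of the factorization is unchanged. The group $\BM_*(X)$ in the $n$-th factor becomes $\HH_*(\mathscr F^{\otimes n})$, and $V_{s_I}$ is tensored with the dual of the stalk $\mathscr F_s^{\otimes I}$.
\end{remark}

\section{Collapse and representation stability}\label{sec:collapse}

\subsection{Forests}
In this subsection and the next, $X$ is $i$-acyclic.

\begin{lemma}[\textbf{Vanishing}]\label{lem:arabia}
For any map of spaces $f\colon Y\to X$, the closed embedding $\iota=(\mathrm{id},f)\colon Y\to Y\times X$ induces zero on Borel--Moore homology.
\end{lemma}

\begin{proof}
Under the K\"unneth isomorphism, $\iota^*\colon\RG_c(Y)\otimes^L\RG_c(X)\to\RG_c(Y)$ is the cup product $a\otimes b\mapsto a\cup f^*b$. It therefore factors through the map induced by $\RG_c(X)\to\RG(X)$. The latter vanishes on cohomology and its source has projective cohomology, so it is zero in the derived category. Now dualize.
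\end{proof}

Call a graph a \emph{forest} if each component is a tree of links with at most one pin. A forest $\Gamma$ with $r$ edges has rank $r$, and $F^rK_\Gamma=\K_{Z_\Gamma}[-r]$ is the last term of $K_\Gamma$.

\begin{lemma}[\textbf{Removing leaves}]\label{lem:forest}
For a forest $\Gamma$ with $r$ edges, the inclusion of this last term induces a surjection $\BM_{q+r}(U_\Gamma)\to\BM_q(Z_\Gamma)$.
\end{lemma}

\begin{proof}
The case $r=0$ is trivial. Otherwise some vertex $v$ lies on exactly one edge $e$: take an unpinned leaf, or a pinned isolated vertex. Then $\Gamma'=\Gamma\setminus e$ is a forest on $I\setminus v$. The equation $e$ expresses $x_v$ as a function of the other coordinates, so $Z_e$ is the image of an embedding $\iota\colon X^{I\setminus v}\to X^I$ as in Lemma \ref{lem:arabia}. Sorting subgraphs by whether they contain $e$ gives an exact sequence
\[
0\to\iota_*K_{\Gamma'}[-1]\to K_\Gamma\to K_{\Gamma'}\boxtimes\K_X\to0,
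\]
and hence an exact sequence
\[
\BM_{q+r}(U_\Gamma)\to\BM_{q+r-1}(U_{\Gamma'})\xrightarrow{\ \pm\iota_*\ }\BM_{q+r-1}(U_{\Gamma'}\times X).
\]
The second map is zero by Lemma \ref{lem:arabia}, so the first is onto. Our map is its composite with the map for $\Gamma'$, under $\iota\colon Z_{\Gamma'}\cong Z_\Gamma$. The latter is onto by induction.
\end{proof}

\subsection{Vanishing of differentials}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
Suppose first that $T=S$. We claim that each $\Ho_r(W_\beta)$, with $r=\rk\beta$, is generated by forests. Since $W_\beta$ starts in degree $r$, this group is generated by the spanning graphs $\Gamma$ with $r$ edges. A component on $m$ vertices has at least $m-1$ edges if balanced and at least $m$ otherwise, and $|\Gamma|=\rk\Gamma$ forces equality. So either $\Gamma$ is a forest, or it has an unbalanced component without pins.

In the second case, take a vertex $v$ of that component. The pin $h$ given by $x_v=z(v)$ belongs to $\Gamma_\beta$, because $T=S$. In $W_\beta$ we have
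\[
\partial(h\Gamma)=\Gamma+\sum_{e\in\Gamma}\pm\,h\,(\Gamma\setminus e).
\]
If $e$ is a pin then deleting it creates a new balanced component, so that term vanishes. Thus $\Gamma$ is homologous to a combination of graphs with $r$ edges and one more pin. This can be repeated at most $r$ times, which proves the claim.

For a forest $\Gamma$ spanning $\beta$ we have $Z_\Gamma=X^\beta$. The filtered projection $K_I\to K_\Gamma$ maps the spectral sequence of $K_\Gamma$ to that of $K_I$. It carries the column $E^1_{r,*}=\BM_*(Z_\Gamma)$ onto $\BM_*(X^\beta)\otimes[\Gamma]$. By Lemma \ref{lem:forest} that column consists of permanent cycles. So $E^1$ is spanned by permanent cycles, and all differentials vanish.

For general $T$, consider the map of spectral sequences induced by $(X,T)\to(X,S)$. By Lemma \ref{lem:folkman}, $V_\beta$ is the module of top-degree cycles of $C_\beta\otimes\BM_*(X^\beta)$. The chains of $\D^T_I(G,S)$ are among those of $\D^S_I(G,S)$, so the map is injective on $E^1$. Since the target has no differentials, induction on the page shows that neither has the source.

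It remains to treat the two special cases. In case (1), the product \eqref{eq:product} is freely generated by the representations $V_{\delta_n}\subseteq E^\infty_{n-1,*}[n]$. Each is projective over $\K$, so by averaging it lifts equivariantly to homology. The lifts define a filtered map of GTCAs from \eqref{eq:product} to homology. It is an isomorphism on the associated graded, hence an isomorphism. In case (2), $E^1_{p,*}[n]$ is concentrated in total degree $dn-(d-1)p$. As $d\geq2$, the degree determines $p$, so the homology GTCA equals its associated graded.
\end{proof}

\begin{example}[\textbf{Extensions}]\label{ex:extension}
The following is noted in \cite{P2}. Let $X=\RR$, with $G$ trivial and $T=\emptyset$. The transposition exchanges the two components of $\Conf^2(\RR)$, so $\BM_2(\Conf^2(\RR))$ is the regular representation of $\sym_2$. Over $\mathbb F_2$ this differs from $E^1[2]$, which is a sum of two trivial representations.

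The same happens for $X=\mathbb C^\times$ and $T=\emptyset$. There $\BM_2(\Conf^2(X))\cong\Ho^2(\Conf^2(X))$ has the basis $d\log x_i\wedge d\log(x_1-x_2)$ for $i=1,2$, which the transposition permutes. So in case (2) the punctures must be recorded in $T$.
\end{example}

\subsection{Finite generation}
For completeness we derive the primary stability theorem of \cite{BG2}, following their strategy with a direct count of degrees. Here $X$ need not be $i$-acyclic. We use the theorem of Sam and Snowden \cite[Cor.~7.1.5, Prop.~7.2.5]{SS}: over a Noetherian ring, if a TCA is freely generated by finitely many elements of degree zero on one point, then submodules of its finitely generated modules are finitely generated.

\begin{corollary}[\textbf{Primary stability}]
Suppose $\BM_*(X)$ is finitely generated with top degree $d$, and let $A$ be the GTCA freely generated by $\BM_d(X)$. If $d\geq2$, each $\BM_{d\bullet-i}(\Conf^\bullet_G(X,T))$ is a finitely generated $A$-module. If $d=1$, each step $F_p$ of its collision filtration is finitely generated.
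\end{corollary}

\begin{proof}
Say that a class of total degree $m$ on $n$ points has codimension $dn-m$. Theorem \ref{thm:product} writes $E^1=A\otimes B$. A generator of $B$ in column $0$ involves one point and has codimension at least $1$. A generator in column $p>0$ involves at most $2p$ points and has codimension at least $(d-1)p$. So the part of $B$ in codimension $i$ and column $p$ involves at most $i+2p$ points, and it vanishes unless $(d-1)p\leq i$. The same part of $E^1$ is then a finitely generated $A$-module.

Since $A$ lies in column $0$, it consists of permanent cycles, and $E^\infty$ is a subquotient of $E^1$ as an $A$-module. Forgetting the finite group $G$, and twisting by the sign representation if $d$ is odd, does not affect finite generation. It makes $A$ a quotient of a TCA to which the theorem of Sam and Snowden applies. So each column of $E^\infty$ is finitely generated in codimension $i$. If $d\geq2$, only the columns $p\leq i$ occur.
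\end{proof}

\end{document}
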